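\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\trd}{\mathrm{trd}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\oq}{\mathcal O_q}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\X}{\mathfrak X}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$ {\bf #1}\par}

\begin{document}

\title{Hochschild cohomology of quantum matrices and the quantum special linear group at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
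\maketitle

\begin{abstract}
For every field and every root of unity $q$, the first Hochschild cohomology group of $\oq(M_n)$, $\oq(GL_n)$ or $\oq(SL_n)$ is shown to be the Lie algebra of all derivations of the centre. For quantum matrices we describe it explicitly. In characteristic zero, the Hochschild cohomology in each degree is the direct sum of the polyvector fields of the centre and a torsion module. Both statements follow from general theorems on homologically homogeneous algebras.
\end{abstract}

\noindent{\em 2020 Mathematics subject classification:} 16E40, 16H10, 16T20, 16W25, 20G42

\medskip\noindent{\em Key words:} Quantum matrices, root of unity, derivation, Hochschild cohomology, homologically homogeneous algebra, logarithmic vector field.

\section*{Introduction}

Let $R=\oq(M_n)$ be the algebra of quantum matrices over a field $K$. When $K$ has characteristic zero and $q$ is not a root of unity, Launois and Lenagan, \cite{ll}, proved that $\HH^1(R)$ is free of rank $2n-1$ over the centre; the case $n=2$ goes back to Alev and Chamarie, \cite{ac}. There are now analogous theorems for rectangular quantum matrices and quantum grassmannians, \cite{ll2}, and for a large class of quantum nilpotent algebras, \cite{llo}. Towers, \cite{to}, has found all the Hochschild cohomology groups of $\oq(M_2)$. These results concern generic parameters. In this paper we treat the remaining values of $q$, the roots of unity, with no restriction on the order of $q$ or on the field.

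The answer is quite different from the generic one. Restriction to the centre is an isomorphism
\[
\HH^1(\oq(M_n))\;\simeq\;\Der\bigl(Z(\oq(M_n))\bigr).
\]
This module has rank $n^2$, and it is not projective when $q^2\neq1$. Theorem~\ref{main} expresses it in terms of the polynomial vector fields on ordinary matrix space that are tangent to certain determinantal hypersurfaces.

The main difficulty is to extend a derivation of the centre to the whole algebra. That Hamiltonian derivations extend is the starting point of the theory of Poisson orders, \cite{bgo}. We decide exactly which derivations extend, for every homologically homogeneous algebra in characteristic zero, and under two further hypotheses in positive characteristic: they are those that are tangent to the ramification divisor (Theorem~\ref{lift}). Neither of the further hypotheses can be omitted. For one family of such algebras, the Jacobi algebras of consistent dimer models, $\HH^1$ was calculated combinatorially by Wong, \cite{wo}.

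The idea is to study the obstruction to extending a derivation one prime ideal at a time. In height one it is a matrix calculation, and in height at least three it vanishes for reasons of depth. In height two we show, by averaging over the indecomposable objects of a tensor category, that the obstruction is fixed by an element of a Jacobson radical, and so is zero. To apply this to $R$, we show that $R$ has no ramification. This is done by running Cauchon's deleting derivations algorithm from both ends of the matrix.

In Section~3 we pass to all degrees in characteristic zero. Using theorems of Stafford and Van den Bergh, \cite{sv}, and of Kebekus and Schnell, \cite{ks}, we identify $\HH^i$ modulo torsion for every homologically homogeneous algebra and every $i$, and show that the torsion splits off (Theorem~\ref{higher}). For $i\geq2$ the torsion can be nonzero, and we do not determine it. The last section deals with $\oq(GL_n)$, $\oq(SL_n)$ and the other semisimple quantum groups.

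\section{Quantum matrices at a root of unity.}

In this section we establish the properties of $R$ that the general theorems require, and we describe its centre.

\subsection{Notation and first properties.}

The following notation is fixed.

\noindent$\bullet$ $K$ is an arbitrary field, derivations are $K$-linear, and $n\geq2$.\\
$\bullet$ {\bf $q\in K^*$ has finite order $\ell$}, and $e$ is the order of $q^2$. Both $\ell$ and $e$ are nonzero in $K$.\\
$\bullet$ The {\em positions} $u=(i,\alpha)$, with $1\leq i,\alpha\leq n$, are ordered lexicographically.\\
$\bullet$ $R=\oq(M_n)$ has generators $Y_{i,\alpha}$ and, for $i<j$ and $\alpha<\beta$, relations
\[
\begin{array}{ll}
Y_{k,\beta}Y_{k,\alpha}=q^{-1}Y_{k,\alpha}Y_{k,\beta},\quad&
Y_{j,\gamma}Y_{i,\gamma}=q^{-1}Y_{i,\gamma}Y_{j,\gamma},\\[2pt]
Y_{j,\alpha}Y_{i,\beta}=Y_{i,\beta}Y_{j,\alpha},&
Y_{j,\beta}Y_{i,\alpha}=Y_{i,\alpha}Y_{j,\beta}-(q-q^{-1})Y_{i,\beta}Y_{j,\alpha}.
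\end{array}
\]
The algebra $R$ is an iterated Ore extension of $K$. It is graded by row and column degrees, and has an anti-automorphism $\tau:Y_{i,\alpha}\mapsto Y_{n+1-i,n+1-\alpha}$.

Let $A$ be a prime affine $K$-algebra that is a finite module over its centre $Z$. It is {\em homologically homogeneous} if it is a Cohen--Macaulay $Z$-module and $\mathrm{gldim}\,A=\dim Z$. In this case $Z$ is a normal affine domain, and $\mathrm{gldim}\,A_\m=\mathrm{ht}\,\m$ for every prime $\m$ of $Z$, see \cite{bh}. A height one prime $\p$ of $Z$ is {\em ramified} if $A_\p$ is not Azumaya. There are finitely many such primes, and $A$ is {\em unramified} if there are none.

\begin{lemma}\label{basic}
The algebra $R$ is homologically homogeneous, its finitely generated projective modules are stably free, and its PI degree is nonzero in $K$.
\end{lemma}

\begin{proof}
For $i<j$ and $\alpha<\beta$, induction gives
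\[
Y_{j,\beta}^kY_{i,\alpha}=Y_{i,\alpha}Y_{j,\beta}^k+q(q^{-2k}-1)Y_{i,\beta}Y_{j,\alpha}Y_{j,\beta}^{k-1}.
\]
Using $\tau$ as well, we see that $Y_u^e$ commutes with $Y_v$ whenever $u$ and $v$ share neither a row nor a column. Hence the $Y_u^\ell$ are central, and $R$ is free of rank $\ell^{n^2}$ over the polynomial ring that they generate. So $R$ is Cohen--Macaulay of dimension $n^2$, and its PI degree divides $\ell^{n^2}$. As an iterated Ore extension, $R$ has global dimension at most $n^2$ and stably free projectives, \cite[7.5.3, 12.6.13]{mr}. The depth lemma gives $\mathrm{gldim}\,R\geq n^2$.
\end{proof}

\subsection{Deleting derivations from both ends.}

Let $I$ be an interval of positions. Define $R_I$ by generators $X_u$, one for each of the $n^2$ positions, and the relations of $R$, except that the term in $q-q^{-1}$ is omitted unless both $(i,\alpha)$ and $(j,\beta)$ lie in $I$. Note that $(i,\beta)$ and $(j,\alpha)$ then lie in $I$ too.

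One obtains $R_I$ from the subalgebra $K\langle Y_u\mid u\in I\rangle$ of $R$ by adjoining the later variables in increasing order and then the earlier ones in decreasing order. Each new variable acts by rescaling its row and its column. Thus $R_I$ is a domain, finite and free over the central polynomial ring generated by the $X_u^\ell$.

\begin{lemma}\label{delete}
If $u$ is the largest or the smallest element of $I$, then $R_I[X_u^{-1}]\simeq R_{I\setminus\{u\}}[X_u^{-1}]$. When $u=(j,\beta)$ is the largest, the generators of $R_{I\setminus\{u\}}$ correspond to
\begin{equation}\label{cauchon}
X'_{i,\alpha}=\begin{cases}
X_{i,\alpha}-X_{i,\beta}X_{j,\beta}^{-1}X_{j,\alpha}&\text{if }(i,\alpha)\in I,\ i<j,\ \alpha<\beta,\\
X_{i,\alpha}&\text{otherwise.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By using $\tau$, we may suppose that $u$ is the largest element. When $q$ is an indeterminate, the relations among the $X'_v$ with $v\in I$ are given by \cite[Th\'eor\`eme 2.2.1]{c}. They are identities in the $\mathbb Z[q^{\pm1}]$-form of the algebra with $X_u$ inverted; this localisation exists because the skew derivation attached to $X_u$ is locally nilpotent. So they specialise to any $q$ (compare \cite{ha}). The other relations hold because $X'_v$ has the same row and column degrees as $X_v$. We obtain a surjection between domains of the same finite Gelfand--Kirillov dimension, and this must be an isomorphism.
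\end{proof}

If $|I|\leq1$, then $R_I$ is a quantum affine space $\overline R$, whose generators we denote by $T_u$. Deleting the largest position repeatedly identifies its quantum torus with a localisation of $R$. No inversion is needed at the positions in the first row or column. The elements
\[
\Delta_i=T_{1,n-i+1}\cdots T_{i,n}\,T_{i+1,1}^{-1}\cdots T_{n,n-i}^{-1}\qquad(1\leq i\leq n)
\]
are central for generic $q$, \cite[Section 1.3]{ll}, and hence for all $q$. Each $T_u$ occurs in exactly one of them.

\begin{proposition}\label{unram}
Every $R_I$ is Azumaya at each height one prime of its centre. In particular, $R$ is unramified.
\end{proposition}

\begin{proof}
Such a prime $\p$ contracts to a height one prime of the central polynomial ring, so it contains at most one of the $X_u^\ell$. If $|I|\geq2$, it therefore avoids the element belonging to one of the two ends of $I$, and we conclude by Lemma~\ref{delete} and induction on $|I|$.

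If $|I|\leq1$, we may invert all the generators except one, say $T_u$. Replacing $T_u$ by the appropriate $\Delta_i^{\pm1}$ exhibits this localisation as a polynomial ring in a central variable over a quantum torus. A quantum torus at a root of unity is Azumaya, \cite[Section 7]{dp}.
\end{proof}

\subsection{The centre of $\oq(M_n)$.}

\begin{lemma}\label{lattice}
If a Laurent monomial $T^\gamma$ is central, then $\gamma$ is congruent modulo $e$ to an integer combination of the exponent vectors of $\Delta_1,\dots,\Delta_n$.
\end{lemma}

\begin{proof}
We have $T_vT^\gamma=q^{f(v)}T^\gamma T_v$, where $f(v)$ is the sum of the entries of $\gamma$ directly to the right of or below $v$, minus the sum of those directly to the left of or above $v$. Each $f(v)$ is divisible by $\ell$, and
\[
f(i,\alpha)-f(i,\alpha+1)-f(i+1,\alpha)+f(i+1,\alpha+1)=2(\gamma_{i,\alpha}-\gamma_{i+1,\alpha+1}).
\]
So $\gamma$ is constant along diagonals modulo $e$. After multiplying by powers of the $\Delta_i$, we may suppose that its first row is zero. The conditions on $f(1,n-1),\dots,f(1,1)$ then show in turn that the lower diagonals vanish modulo $e$.
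\end{proof}

Let $P=K[x_{i,\alpha}]$ be a commutative polynomial ring in $n^2$ variables. Consider the corner minors
\[
B_i=[1,\dots,i\mid n-i+1,\dots,n],\qquad B_{n+i}=[i+1,\dots,n\mid 1,\dots,n-i]\qquad(1\leq i\leq n),
\]
where $B_{2n}=1$. Let $L$ be obtained from $\mathrm{Frac}\,P$ by adjoining $t_1,\dots,t_n$ with $t_i^e=B_i/B_{n+i}$. Since $B_1,\dots,B_{2n-1}$ are distinct irreducible polynomials, $L$ is a Kummer field extension of degree $e^n$. For $r\in\{0,\dots,e-1\}^n$, set
\[
z_r=\prod_i t_i^{r_i}\prod_{r_i\neq0}B_{n+i},\qquad\text{so that}\qquad z_r^e=\prod_{k=1}^{2n-1}B_k^{a_k(r)},
\]
where $a_i(r)=r_i$ and $a_{n+i}(r)\in\{0,\dots,e-1\}$ is the residue of $-r_i$. The integral closure of $P$ in $L$ is
\[
C=\bigoplus_r Pz_r.
\]
Indeed, the integral closure is the sum of its Galois eigenspaces, and for $g\in\mathrm{Frac}\,P$ we have $(gz_r)^e\in P$ only if $g\in P$.

If $\ell$ is odd, let $G$ be the trivial group. If $\ell$ is even, let $G$ be generated by the automorphisms $g_{j,\beta}$ of $L$ given by
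\[
g_{j,\beta}(x_{i,\alpha})=(-1)^{\delta_{ij}+\delta_{\alpha\beta}}x_{i,\alpha},\qquad g_{j,\beta}(t_i)=t_i.
\]
For odd $\ell$ and $K=\mathbb C$, the next result is due to Jakobsen and Zhang, \cite{jz}.

\begin{proposition}\label{centre}
$Z(R)\simeq C^G$.
\end{proposition}

\begin{proof}
Suppose first that $\ell\not\equiv2\pmod4$, so that $q^{e^2}=1$. The elements $x_u=Y_u^e$ then generate a copy of $P$. In (\ref{cauchon}), put $y=X_{i,\beta}X_{j,\beta}^{-1}X_{j,\alpha}$. Then
\[
X'_{i,\alpha}y=q^2yX'_{i,\alpha},\qquad y^e=X_{i,\beta}^eX_{j,\beta}^{-e}X_{j,\alpha}^e,
\]
and the $q$-binomial theorem gives $(X'_{i,\alpha})^e=X_{i,\alpha}^e-y^e$. So the $T_u^e$ arise from the $x_u$ by the commutative version of the algorithm. Consequently they generate $\mathrm{Frac}\,P$, and $B_k$ is the product of the $T_u^e$ along its diagonal; this is the specialisation at $q=1$ of \cite[Lemma 1.2]{ll}.

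Thus $\Delta_i^e=B_i/B_{n+i}$, and $t_i\mapsto\Delta_i$ embeds $L$ in $\mathrm{Frac}\,R$. By Lemma~\ref{lattice}, $L$ contains the centre of $\mathrm{Frac}\,R$. Conjugation by $Y_{j,\beta}$ acts on $L$ trivially for odd $\ell$, and as $g_{j,\beta}$ for even $\ell$, so this centre is $L^G$. As $Z(R)$ is normal and finite over $K[Y_u^\ell]$, it equals $C^G$.

Now let $\ell\equiv2\pmod4$, so that $-q$ has odd order $e$. Then $R$ is the twist of $R'=\mathcal O_{-q}(M_n)$ by the bicharacter $c$ of the row and column grading with
\[
c(\deg Y_{i,\alpha},\deg Y_{j,\beta})=(-1)^{[i>j]+[\alpha>\beta]},
\]
where a bracket is $1$ if its inequality holds and $0$ otherwise. A nonzero element $z$ with row degrees $\rho_j$ and column degrees $\kappa_\beta$ is central in $R$ precisely when $zY_{j,\beta}=(-1)^{\rho_j+\kappa_\beta}Y_{j,\beta}z$ in $R'$ for all $j,\beta$. Comparing leading PBW monomials shows that each sign is a power of $-q$, and hence is $1$. So $Z(R)$ is the twist of $Z(R')^G=C^G$ by $c$. On the lattice of degrees with all $\rho_j+\kappa_\beta$ even, $c$ is symmetric, and therefore is a coboundary. This gives the isomorphism.
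\end{proof}

\section{Derivations}

In this section we prove the extension theorem for derivations, and then apply it to $R$. We begin with the tool that is needed in height two.

\subsection{Weighted spaces and connections.}

Let $S\supseteq K$ be a noetherian normal domain with field of fractions $F$. For each height one prime $\p$, with valuation $v_\p$, fix an integer $m_\p\geq1$; almost all of these are to equal $1$.

A {\em norm at $\p$} on a finite-dimensional $F$-space $V$ is a function $w:V\to\frac1{m_\p}\mathbb Z\cup\{\infty\}$, finite away from $0$, that has an {\em orthogonal basis}:
\[
w\Bigl(\sum a_kx_k\Bigr)=\min_k\bigl(v_\p(a_k)+w(x_k)\bigr).
\]
Equivalently, it is a decreasing chain of $S_\p$-lattices $V_{\p,t}=\{w\geq t\}$, for $t\in\frac1{m_\p}\mathbb Z$, with $V_{\p,t+1}=\p V_{\p,t}$. A {\em weighted space} is a space $V$ with a norm at every $\p$, such that some fixed basis is orthogonal, with values zero, for almost all $\p$. Then
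\[
\Gamma(V)=\bigcap_\p V_{\p,0}
\]
is a finitely generated reflexive $S$-module whose localisations in height one are the $V_{\p,0}$.

A {\em morphism} is an $F$-linear map that decreases no norm. Direct sums, tensor products and duals are formed using orthogonal bases, and idempotent morphisms split. We write $\End\,V$ for the weighted space $V\otimes V^*$. The morphisms $V\to V'$ form the module $\Gamma(V'\otimes V^*)$. Composition, transposition and partial traces are themselves morphisms.

Let $\delta$ be a derivation of $S$ with $\delta(\p)\subseteq\p$ whenever $m_\p>1$. A {\em connection} on $V$ is an additive map $\nabla:V\to V$ with $\nabla(ax)=\delta(a)x+a\nabla(x)$ for $a\in F$. It is {\em regular at $\p$} if it preserves $V_{\p,0}$ and, when $m_\p>1$, every $V_{\p,t}$. One such connection $\nabla_\p$ is obtained by killing an orthogonal basis with values in $[0,1)$. The others differ from it by elements of $(\End\,V)_{\p,0}$. Set
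\[
H(V)=\mathrm{coker}\Bigl(V\longrightarrow\bigoplus_\p V/V_{\p,0}\Bigr),
\]
an $S$-linear functor of $V$. For any connection $\nabla$, the family $(\nabla-\nabla_\p)_\p$ defines a class $c_V\in H(\End\,V)$. This class is independent of the choices, and it vanishes if and only if $V$ has a connection that is regular everywhere. Direct sums and tensor products of regular connections are regular. Hence
\begin{equation}\label{atiyah}
c_{V\otimes V'}=c_V\otimes1+1\otimes c_{V'},\qquad c_V=\sum_\alpha\iota_\alpha c_{V_\alpha}\pi_\alpha,
\end{equation}
where $V=\bigoplus V_\alpha$, with inclusions $\iota_\alpha$ and projections $\pi_\alpha$.

In characteristic zero, reflexive modules over quotient surface singularities are known to have connections, see \cite{eg}, and the relevant two-dimensional orders are classified in \cite{rv}. The following argument needs no classification. It adapts two familiar devices: negligible morphisms, as in \cite{bc}, and averaging over the simple objects of a fusion category of nonzero global dimension, as in \cite{eno}.

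\begin{proposition}\label{connection}
Suppose that $S$ is strictly henselian local, and that there is a weighted space $E$ such that every weighted space is a summand of a finite direct sum of copies of $E$. If $\mathrm{char}\,K>0$, suppose also that $\dim E\neq0$ in $K$ and that $E\otimes E\simeq E^{\oplus\dim E}$. Then every weighted space has a connection that is regular everywhere.
\end{proposition}

\begin{proof}
Let $\mathfrak n$ be the maximal ideal of $S$, and $k=S/\mathfrak n$. The Krull--Schmidt theorem holds because $S$ is henselian. So there are finitely many indecomposable weighted spaces $W_1=F,W_2,\dots,W_s$. Set $d_i=\dim W_i$ and $c_i=c_{W_i}$.

Call $x\in\Gamma(V)$ {\em negligible} if $\varphi(x)\in\mathfrak n$ for all $\varphi\in\Gamma(V^*)$. Write $x\equiv y$ if $x-y$ is negligible, and let $\overline\Gamma(V)$ be the quotient of $\Gamma(V)$ by its negligible elements. Every morphism carries negligible elements to negligible elements. A morphism $f$ is negligible precisely when $\tr(gf)\in\mathfrak n$ for all morphisms $g$ in the opposite direction.

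\step{Step 1: morphisms between indecomposables.}

Let $f:W_i\to W_i$ be a morphism. Its characteristic polynomial has coefficients in $S$, and by Hensel's lemma its reduction is a power of an irreducible polynomial. As $k$ is separably closed, the reduction is $(X-\lambda)^{d_i}$ with $\lambda\in\overline k$. Thus $\tr f$ reduces to $d_i\lambda$, and $f$ is an isomorphism if and only if $\lambda\neq0$.

It follows that every non-isomorphism between indecomposables is negligible. If $d_i=0$ in $K$, then the identity of $W_i$ is negligible too. Otherwise $\lambda\in k$, and $\overline\Gamma(\End\,W_i)=k$. In the latter case, the multiplicity of $W_i$ in any $V$ is
\begin{equation}\label{mult}
[V:W_i]=\dim_k\overline\Gamma(V\otimes W_i^*).
\end{equation}

\step{Step 2: the $d_i$ and $\kappa=\sum d_i^2$ are nonzero in $K$.}

We may suppose that $\mathrm{char}\,K=p>0$. Write $E=E'\oplus E''$, where $E''$ collects the indecomposable summands of dimension divisible by $p$. The identity of $E''\otimes V$ is negligible for any $V$, so all its summands have dimension divisible by $p$. Counting the other summands of $E\otimes E$ gives
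\[
\dim E\,\dim E'\leq(\dim E')^2.
\]
Since $E'\neq0$, we get $E=E'$. So each $d_i$ is nonzero in $K$.

Put $n_{ji}=[E\otimes W_i:W_j]$. By (\ref{mult}), $n_{ji}=[E\otimes W_j^*:W_i^*]$. Also $n_{ji}>0$, because $E$ and $W_j\otimes W_i^*$ have a common summand. With $\mu_i=[E:W_i]$, we have
\[
\sum_in_{ji}d_i=(\dim E)d_j,\qquad\sum_in_{ji}\mu_i=(\dim E)\mu_j.
\]
By Perron's theorem, positive eigenvectors of a positive matrix are proportional. Hence $\mu_i=\mu_1d_i$ and $\dim E=\mu_1\kappa$, so $\kappa\neq0$ in $K$.

In every characteristic, it now follows from Step 1 that the negligible endomorphisms of a weighted space form the Jacobson radical of its ring of endomorphisms.

\step{Step 3: an averaging identity.}

For any $V$, let $\varepsilon(V)$ be the projection onto the sum of the copies of $W_1$ in some decomposition of $V$. Its class is independent of the decomposition, being the identity of the first factor of $\overline\Gamma(\End\,V)=\prod_iM_{[V:W_i]}(k)$.

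Fix a decomposition of $V$ and an index $j$, and let $\alpha$ run over the summands isomorphic to $W_j$. Define an endomorphism of $V\otimes W_j^*=\Hom_F(W_j,V)$ by
\[
\varepsilon_j^V(x)=d_j^{-1}\sum_\alpha\tr(\pi_\alpha x)\,\iota_\alpha.
\]
This is a projection onto $[V:W_j]$ copies of $W_1$. So $\varepsilon_j^V\equiv\varepsilon(V\otimes W_j^*)$, by (\ref{mult}). The partial trace over $W_j^*$ of an operator $x\mapsto\tr(\pi x)y$ is $y\pi$. Therefore
\begin{equation}\label{slide}
\sum_\alpha\iota_\alpha a\pi_\alpha=d_j\,\tr_{W_j^*}\bigl((1\otimes a^t)\,\varepsilon_j^V\bigr)\qquad(a\in\End\,W_j).
\end{equation}
Take $a=1$ and sum over $j$. As duality permutes the indecomposables, we obtain
\begin{equation}\label{average}
\sum_id_i\,\tr_{W_i}\,\varepsilon(V\otimes W_i)\equiv1_V.
\end{equation}

\step{Step 4: the classes $c_i$ vanish.}

Fix a weighted space $W$, and put $\varepsilon_{ij}=\varepsilon_j^{W\otimes W_i}$, so that $\varepsilon_{ij}\equiv\varepsilon(W\otimes W_i\otimes W_j^*)$. By (\ref{average}) for $V=W\otimes W_j^*$,
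\[
\sum_id_i\,\tr_{W_i}\,\varepsilon_{ij}=1+\nu_j,
\]
with $\nu_j$ negligible. On the other hand, (\ref{atiyah}) and (\ref{slide}) give
\[
c_W\otimes1+1\otimes c_i=\sum_jd_j\,\tr_{W_j^*}\bigl((1\otimes1\otimes c_j^t)\,\varepsilon_{ij}\bigr).
\]
Apply $d_i\tr_{W_i}$ and sum over $i$. The term $\bigl(\sum_id_i\tr\,c_i\bigr)1_W$ appears on both sides. Cancelling it leaves
\[
\kappa\,c_W=\sum_j\rho_j(c_j),\qquad\text{where }\rho_j(a)=d_j\,\tr_{W_j^*}\bigl((1\otimes a^t)\nu_j\bigr).
\]
The morphism $\rho_j:\End\,W_j\to\End\,W$ is negligible, because it is the image of $\nu_j$ under a morphism.

Let $W$ run through $W_1,\dots,W_s$. We find that $c=(c_1,\dots,c_s)$ satisfies $c=\rho(c)$, for a negligible endomorphism $\rho$ of $\bigoplus_j\End\,W_j$. Since $1-\rho$ is invertible, $c=0$. The result follows from (\ref{atiyah}).
\end{proof}

\subsection{Extending derivations of the centre.}

Let $A$ be homologically homogeneous, with centre $Z$ and PI degree $N$. Put $F=\mathrm{Frac}\,Z$ and $Q=A\otimes_ZF$. In this subsection we assume:
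\begin{itemize}
\item[$(*)$] either $\mathrm{char}\,K=0$, or $N\neq0$ in $K$ and all finitely generated projective $A$-modules are stably free.
\end{itemize}
The reduced trace $\trd$ gives decompositions $A=Z\oplus A_0$ and $Q=F\oplus Q_0$. Set
\[
\Der_{\log}(Z)=\{\delta\in\Der(Z)\mid\delta(\p)\subseteq\p\text{ for every ramified }\p\}.
\]

A derivation $\delta$ of $Z$ extends to a derivation $D_0$ of the central simple algebra $Q$, and its other extensions are the $D_0+\ad_a$. Choose algebra generators $y_1,\dots,y_h$ of $A$, and let $o(\delta)$ be the class of $(D_0y_1,\dots,D_0y_h)$ in the $Z$-module
\[
M=(Q/A)^h\big/\{([a,y_1],\dots,[a,y_h])\mid a\in Q_0\}.
\]
Then $\delta$ extends to $A$ if and only if $o(\delta)=0$.

Let $S$ be the strict henselisation of $Z$ at a prime $\m$. Since $S$ is a limit of \'etale $Z$-algebras, $\delta$ extends uniquely to $S$. In the same way as above, it extends to $A\otimes_ZS$ if and only if $o(\delta)$ vanishes in $M\otimes_ZS$. By faithful flatness, this happens if and only if $o(\delta)$ vanishes in $M_\m$; that is, if and only if $\delta$ extends to $A_\m$.

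\begin{lemma}\label{one}
Let $\p$ be a height one prime of $Z$, and let $J$ be the radical of $A_\p$.
\begin{enumerate}
\item $J$ is invertible, and $J^{m_\p}=\p A_\p$ for an integer $m_\p$, which exceeds $1$ exactly when $\p$ is ramified. For the norm $Q_{\p,k/m_\p}=J^k$, the trace form identifies $Q$ with its dual.
\item If $a\in Q_0$ and $[a,A_\p]\subseteq A_\p$, then $a\in A_\p$.
\item A derivation $\delta$ of $Z$ extends to $A_\p$ if and only if $m_\p=1$ or $\delta(\p)\subseteq\p$. Every extension is a connection on $Q$ that is regular at $\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ be the strict henselisation of $Z_\p$, with uniformiser $\pi$ and valuation $v$. The order $A'=A\otimes_ZO$ has radical $J\otimes O$, and so is hereditary. By faithful flatness it suffices to work with $A'$.

The field $\mathrm{Frac}\,O$ has cohomological dimension at most one at each prime other than $\mathrm{char}\,K$. Since $N\neq0$ in $K$, this field splits $Q$. A hereditary order in a matrix algebra is the stabiliser of a chain of lattices, \cite[Section 39]{re}. Thus, in a suitable basis, $A'=\{w\geq0\}$, where
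\[
w\Bigl(\sum a_{ij}E_{ij}\Bigr)=\min\bigl(v(a_{ij})+\lambda_i-\lambda_j\bigr)
\]
and the set of values of the $\lambda_i$ is $\{0,\frac1m,\dots,\frac{m-1}m\}$. The $k$-th power of the radical is $\{w\geq k/m\}$, and the basis dual to $(E_{ij})$ is $(E_{ji})$. This proves part 1.

Write $A'=\bigoplus O\pi^{n_{ij}}E_{ij}$. Then $n_{ij}+n_{ji}=1$ if $\lambda_i\neq\lambda_j$, and $n_{ij}=0$ otherwise. Let $\delta_0$ act as $\delta$ on matrix entries. After subtracting an inner derivation of $A'$, an extension of $\delta$ to $A'$ kills the $E_{ii}$. So it has the form $\delta_0+\ad_{\mathrm{diag}(a_1,\dots,a_N)}$, where
\[
a_i-a_j+n_{ij}\,\delta(\pi)/\pi\in O\qquad\text{for all }i,j.
\]
For $\delta=0$, this shows that the derivation is inner, which gives part 2. If $m>1$, adding the conditions for $(i,j)$ and $(j,i)$ gives $\delta(\pi)\in\pi O$. Conversely, if $m=1$ or $\delta(\pi)\in\pi O$, then $\delta_0$ preserves $A'$ and is regular. Any other extension differs from $\delta_0$ by an inner derivation of $A'$, and so is regular too.
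\end{proof}

\begin{lemma}\label{two}
If $\delta\in\Der_{\log}(Z)$ and $\m$ has height two, then $\delta$ extends to $A_\m$.
\end{lemma}

\begin{proof}
Let $S$ be the strict henselisation of $Z_\m$, and set $A'=A\otimes_ZS$. Each height one prime of $S$ lies over a height one prime of $Z$, and has the same uniformiser. So Lemma~\ref{one} makes $E=Q\otimes_ZS$ into a weighted space over $S$. We have $\Gamma(E)=A'$, and the unit, multiplication and reduced trace of $E$ are morphisms.

\step{Step 1: $E$ satisfies the hypotheses of Proposition~\ref{connection}.}

The residue field extension of $S$ over $Z_\m$ is separable. So $\mathrm{rad}\,A'=(\mathrm{rad}\,A_\m)\otimes S$, and $A'$ has global dimension two. A finitely generated $A'$-module that is reflexive over $S$ is therefore projective, since factoring out a regular sequence of length two raises projective dimension by two. The same holds for $A_\m$.

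For a weighted space of the form $U=E\otimes V$, we have $U_{\p,k/m_\p}=J^kU_{\p,0}$, because the radical $J$ of $A'_\p$ is invertible. Hence every $A'$-linear map $\Gamma(E\otimes V)\to\Gamma(E\otimes V')$ extends to a morphism. As $\Gamma(E\otimes V)$ is projective, $E\otimes V$ is a summand of a sum of copies of $E$. So is $V$, since $N^{-1}\trd$ splits the unit of $E$.

Suppose that $\mathrm{char}\,K>0$. The module $\Gamma(E\otimes E)$ is obtained by extending scalars from the projective $A_\m$-module $\Gamma(Q\otimes Q)$ formed over $Z_\m$: both are reflexive, and they agree in height one. Since $A$ has finite global dimension, $K_0(A)\to K_0(A_\m)$ is onto. So $\Gamma(E\otimes E)$ is stably free by $(*)$, and is free by the Krull--Schmidt theorem. It follows that $E\otimes E\simeq E^{\oplus N^2}$, and $\dim E=N^2\neq0$ in $K$.

\step{Step 2: from a connection to a derivation.}

Proposition~\ref{connection} provides a connection $\nabla$ on $E$ that is regular everywhere. Choose dual bases $(u_s)$ and $(u_s^*)$ for the trace form, and define
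\[
\theta:\End\,E\to E,\qquad\theta(f)=N^{-1}\sum_sf(u_s)u_s^*.
\]
This is a morphism, by Lemma~\ref{one}(1). From $\sum u_sau_s^*=\trd(a)$ we get $\theta(\ad_a)=a-N^{-1}\trd(a)$. Hence the derivation
\[
D=D_0+\ad_{\theta(\nabla-D_0)}
\]
of $E$ does not depend on the extension $D_0$ of $\delta$. At any given height one prime $\p$ we may take $D_0$ to be regular, by Lemma~\ref{one}(3). Then $\theta(\nabla-D_0)\in A'_\p$, and so $D$ preserves $A'_\p$. Thus $D$ preserves $A'=\bigcap A'_\p$, and $\delta$ extends to $A_\m$.
\end{proof}

\begin{theorem}\label{lift}
Let $A$ be a homologically homogeneous algebra satisfying $(*)$. Restriction to the centre is an isomorphism of $Z$-modules and of Lie algebras
\[
\HH^1(A)\simeq\Der_{\log}(Z).
\]
\end{theorem}

\begin{proof}
A derivation that vanishes on $Z$ is $\ad_a$ for some $a\in Q_0$, and $a\in\bigcap A_\p=A$ by Lemma~\ref{one}(2). So restriction is injective, and there is an exact sequence
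\[
0\to Q_0/A_0\to(Q/A)^h\to M\to0.
\]
The image of restriction lies in $\Der_{\log}(Z)$, by Lemma~\ref{one}(3).

Let $\delta\in\Der_{\log}(Z)$, and suppose that $o(\delta)\neq0$. Localise at a prime $\m$ that is minimal over the annihilator of $o(\delta)$. Then $o(\delta)$ is a nonzero element of the local cohomology group $H^0_\m(M)$. By Lemmas~\ref{one} and~\ref{two}, $\m$ has height at least three, so $A$ and its summand $A_0$ have depth at least three. Hence
\[
H^0_\m(Q/A)=H^1_\m(A)=0,\qquad H^1_\m(Q_0/A_0)=H^2_\m(A_0)=0.
\]
The exact sequence gives $H^0_\m(M)=0$, a contradiction.
\end{proof}

In characteristic $p$, neither condition in $(*)$ can be omitted. First, let $A$ be generated by $x,y$ and a central element $z=xy-yx$. Its projectives are stably free, but $N=p$. The derivation $\partial/\partial x$ kills the centre $K[x^p,y^p,z]$ and is not inner.

Secondly, let $Z=K[u,v,w]/(uv-w^p)$, $I_k=(u,w^k)$ and $A=\End_Z(Z^2\oplus I_1\oplus\dots\oplus I_{p-1})$. This algebra is Morita equivalent to the preprojective algebra of type $\widetilde A_{p-1}$. It is homologically homogeneous and unramified, with $N=p+1$. An extension of $\partial/\partial w$ to $A$, adjusted to kill the diagonal idempotents, would act on $I_1$ as $\partial/\partial w+f$ with $fI_1\subseteq Z$. Then $fw\in(v,w)$, and so the image $1+fw$ of $w$ could not lie in $I_1$.

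\subsection{Derivations of $\oq(M_n)$.}

We return to the notation of Section~1. For $r\in\{0,\dots,e-1\}^n$, set
\[
\Theta_r=\{\xi\in\Der(P)\mid\xi(B_k)\in B_kP\text{ for all }k\leq2n-1\text{ with }a_k(r)\neq e-1\}.
\]

\begin{theorem}\label{main}
Let $K$ be any field, let $q\in K^*$ be any root of unity, and let $R=\oq(M_n)$.
\begin{enumerate}
\item Every derivation of $Z(R)$ extends to $R$, uniquely up to an inner derivation.
\item $\displaystyle\HH^1(R)\simeq\Der(Z(R))\simeq\Bigl(\bigoplus_rz_r\Theta_r\Bigr)^G$.
\item $\HH^1(R)$ is a reflexive $Z(R)$-module of rank $n^2$. It is not projective if $q^2\neq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Combine Lemma~\ref{basic}, Proposition~\ref{unram} and Theorem~\ref{lift}.

\medskip
2. Each $g_{j,\beta}$ changes the sign of an even number of the $x_u$. So a nonidentity element of $G$ changes at least two signs, and $C$ is \'etale over $C^G$ in codimension one. Hence $\Der(C^G)=\Der(C)^G$.

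The module $\Der(C)$ is the sum of its Galois eigenspaces. It remains to decide when $z_r\xi$ preserves $C$, where $\xi$ is a derivation of $\mathrm{Frac}\,P$, extended to $L$. Away from the $B_k$, the ring $C$ is \'etale over $P$ and $z_r$ is a unit; there the condition is that $\xi$ has no pole.

Let $\p$ lie over $B_kP$, with $k=i$ or $k=n+i$. Then $t=t_i^{\pm1}$ is a uniformiser, $t^e$ is $B_k$ times a unit of $P_{(B_k)}$, and $C_\p$ is a localisation of an \'etale algebra over $P_{(B_k)}[t]$. So $z_r\xi$ preserves $C_\p$ if and only if it maps $P$ and $t$ into $C_\p$. Since $z_r$ has valuation $a_k(r)<e$, the first condition says that $\xi$ has no pole along $B_k$. In that case
\[
z_r\xi(t)=z_r\,t\,\frac{\xi(t^e)}{e\,t^e}
\]
lies in $C_\p$ if $B_k$ divides $\xi(B_k)$, and has valuation $a_k(r)+1-e$ otherwise. Thus $z_r\xi$ preserves $C$ exactly when $\xi\in\Theta_r$.

\medskip
3. The module $\Der(Z(R))$ is a dual, so it is reflexive, and its rank is $n^2$ by part 2. Let $U$ be obtained from $\overline R$ by inverting all the generators except $T_{1,n}$ and $T_{2,1}$. It is a central localisation of $R$. Project the lattice of central exponents onto these two coordinates. The image contains $(1,-1)$ and $(\ell,0)$, so by Lemma~\ref{lattice} it is $\{(a,b)\mid a+b\in f\mathbb Z\}$, where $e\mid f\mid\ell$. Hence $Z(U)$ is a Laurent polynomial ring over the $f$-th Veronese subring $V$ of a polynomial ring $K[b,c]$.

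If $q^2\neq1$, then $f\geq2$. We have $\Der(V)=V_1\partial_b\oplus V_1\partial_c$, where $V_1$ is spanned by the monomials of degree $1$ modulo $f$. The module $V_1$ has rank one and needs two generators at the vertex, so it is not projective.
\end{proof}

The row and column derivations of \cite{ll} correspond to Euler vector fields in $\Theta_0$. For a derivation of a new kind, let $\ell>1$ be odd and $r=(\ell-1,0,\dots,0)$. The field $\xi=\sum_\alpha x_{2,\alpha}\,\partial/\partial x_{1,\alpha}$ kills every $B_k$ except $B_1$, so $z_r\xi$ extends to $R$.

\section{Hochschild cohomology in higher degrees.}

In this section $K$ has characteristic zero, and $A$ is homologically homogeneous with centre $Z$ of dimension $d$. Let $\X^i(Z)=\Hom_Z(\Omega_Z^i,Z)$ be the module of {\em polyvector fields}, that is, of alternating maps $Z^i\to Z$ that are derivations in each argument. Let $\X^i_{\log}(Z)$ consist of those $\eta$ with $\eta(\p,Z,\dots,Z)\subseteq\p$ for every ramified $\p$; for $i=0$ it is $Z$. For a Hochschild $i$-cocycle $f$, set
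\[
\res(f)(z_1,\dots,z_i)=\sum_{\sigma\in S_i}\mathrm{sgn}(\sigma)\,f(z_{\sigma(1)},\dots,z_{\sigma(i)}).
\]
Up to sign, this is the iterated Gerstenhaber bracket of $f$ with $z_1,\dots,z_i\in\HH^0(A)$. With all but one argument fixed, it is the restriction of a class in $\HH^1(A)$. So we have a $Z$-linear map $\res:\HH^i(A)\to\X^i_{\log}(Z)$.

For algebraically closed $K$, we use the following results.
\begin{itemize}
\item[(a)] $Z$ has rational singularities, \cite[Theorem 1.1]{sv}.
\item[(b)] $A\otimes A^{\rm op}$ has finite global dimension, and $\mathrm{RHom}_{A\otimes A^{\rm op}}(A,A\otimes A^{\rm op})\simeq\omega^{-1}[-d]$ for an invertible $Z$-central bimodule $\omega$, \cite[Sections 2, 4]{sv}. Hence $\HH^i(A)\simeq\HH_{d-i}(A,\omega^{-1})$ as $Z$-modules, \cite{vdb}.
\item[(c)] Locally on $\mathrm{Spec}\,Z$, there is a least $m\geq1$ with $\omega^{\otimes m}\simeq A$. The strongly $\mathbb Z/m$-graded algebra $\bigoplus_{k=0}^{m-1}\omega^{\otimes k}$ is then prime and homologically homogeneous, \cite[Section 3]{sv}.
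\item[(d)] On a variety with rational singularities, every differential form on the smooth locus extends to any resolution, \cite[Corollary 1.8]{ks}. This passes from $\mathbb C$ to $K$ by the Lefschetz principle.
\end{itemize}

\begin{lemma}\label{forms}
Let $K$ be algebraically closed. Then $\HH_j(A)$ is the direct sum of its torsion submodule and a copy of the reflexive module $\Omega_Z^{[j]}=(\Omega_Z^j)^{**}$.
\end{lemma}

\begin{proof}
Hochschild homology commutes with central localisation, and the inclusion $F\subseteq Q$ induces an isomorphism $\iota:\Omega_F^j=\HH_j(F)\to\HH_j(Q)$, see \cite{cw}. Its inverse gives a $Z$-linear map $t:\HH_j(A)\to\Omega_F^j$ whose kernel is the torsion submodule. If $\p$ has height one, then $A_\p$ is free of rank $N^2$ over the essentially smooth algebra $Z_\p$. Restriction of scalars gives a transfer $\HH_j(A_\p)\to\Omega^j_{Z_\p}$, which generically equals $N^2\iota^{-1}$. So the image of $t$ lies in $\bigcap_\p\Omega^j_{Z_\p}=\Omega_Z^{[j]}$.

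Choose a projective resolution $\mathcal Y\to\mathrm{Spec}\,Z$ that is an isomorphism over the smooth locus. The ordinary pullback $\mathcal A=A\otimes_Z\mathcal O_{\mathcal Y}$ is a coherent sheaf with a left action of $A$. For a perfect complex $\mathcal G$ on $\mathcal Y$, put
\[
\Phi(\mathcal G)=\mathrm R\Gamma(\mathcal Y,\mathcal A\otimes^{\mathrm L}\mathcal G).
\]
This has bounded, finitely generated cohomology, and so it is a perfect complex over $A$, as $A$ has finite global dimension. \v Cech complexes realise $\Phi$ as a $Z$-linear dg functor. By the functoriality of Hochschild homology, \cite{ke}, it induces a $Z$-linear map $\HH_j(\mathcal Y)\to\HH_j(A)$. Using (d) and the Hochschild--Kostant--Rosenberg decomposition, we obtain
\[
s:\Omega_Z^{[j]}=H^0(\mathcal Y,\Omega^j_{\mathcal Y})\subseteq\bigoplus_kH^k(\mathcal Y,\Omega^{j+k}_{\mathcal Y})=\HH_j(\mathcal Y)\longrightarrow\HH_j(A).
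\]
The construction commutes with inverting an element of $Z$, and over the smooth locus $\Phi$ is $A\otimes_Z-$. So $s$ is generically $\iota$, and $ts$ is the identity.
\end{proof}

\begin{theorem}\label{higher}
Let $A$ be a homologically homogeneous algebra over a field of characteristic zero. For every $i$, there is a split exact sequence of $Z$-modules
\[
0\longrightarrow\HH^i(A)_{\rm tors}\longrightarrow\HH^i(A)\stackrel{\res}{\longrightarrow}\X^i_{\log}(Z)\longrightarrow0.
\]
In particular, $\HH^i(R)\simeq\X^i(Z(R))\oplus\HH^i(R)_{\rm tors}$ for $R=\oq(M_n)$.
\end{theorem}

\begin{proof}
The modules are finitely generated, and they commute with localisation and with extension of $K$. Exactness and splitting may be checked locally and after a field extension. Moreover, $A\otimes\overline K$ is a finite product of prime homologically homogeneous algebras, \cite[Theorem 5.3]{bh}. So we may suppose that $K$ is algebraically closed and that the algebra $\Lambda=\bigoplus\omega^{\otimes k}$ of (c) is defined.

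Let $H=\HH_{d-i}(A,\omega^{-1})\simeq\HH^i(A)$. As $m$ is invertible in $K$, the component of degree $-1$ of $\HH_{d-i}(\Lambda)$ is the module of coinvariants of $H$ under the conjugation action of $\mathbb Z/m$, \cite{lo}. This action is $Z$-linear. It is generically trivial, because $\Lambda\otimes_ZF$ has a central unit of degree one. So $H$ is the direct sum of a torsion module and a summand of $\HH_{d-i}(\Lambda)$. Apply Lemma~\ref{forms} to $\Lambda$, noting that a reflexive $Z(\Lambda)$-module is reflexive over $Z$. It follows that $H_{\rm tors}$ is a summand of $H$, with reflexive quotient. The rank of $H$ is $\dim_F\HH_{d-i}(Q)=\binom di$.

At a height one prime $\p$, both $Z_\p$ and its residue field are essentially smooth over $K$. Hence $\X^i_{\log}(Z)_\p=\bigwedge^i\Der_{\log}(Z)_\p$. The map $\res$ sends a cup product of derivations to the exterior product of their restrictions, so it is onto at $\p$, by Theorem~\ref{lift}. Comparing ranks, we see that $H/H_{\rm tors}\to\X^i_{\log}(Z)$ is an isomorphism in codimension one. Its source is reflexive and its target is torsion-free, so it is an isomorphism.
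\end{proof}

The torsion term cannot be removed, even for quantum matrices.

\begin{corollary}
If $e\geq3$, then $\HH^{n^2}(R)_{\rm tors}\neq0$.
\end{corollary}

\begin{proof}
Give each $Y_u$ degree one. The Koszul bimodule resolution of $R$ ends with a free bimodule generated in degree $n^2$, so $\HH^{n^2}(R)$ has a nonzero class of degree $-n^2$. It suffices to show that any $\eta\in\X^{n^2}(Z(R))$ of this degree is zero.

Extend $\eta$ to $C$, where $\deg x_u=e$. The element $\eta(x_{1,1},\dots,x_{n,n})$ has degree $(e-1)n^2$. It vanishes to order at least $e-1$ at each prime over each $B_k$, since the form $\bigwedge dx_u$ does. The same is true of any nonzero Galois component $gz_r$ of it. So the polynomial $(gz_r)^e$ is divisible by $\prod B_k^{e-1}$, and the two have the same degree. This forces $a_k(r)=e-1$ for all $k$, which is impossible because $e$ divides $a_1(r)+a_{n+1}(r)$. Hence $\eta=0$.
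\end{proof}

\section{Cohomology and twisted homology of $\oq(GL_n)$ and $\oq(SL_n)$.}

The algebras $\oq(GL_n)$ and $\oq(SL_n)$ are obtained from $R$ by inverting the quantum determinant and by setting it equal to $1$, respectively. The field $K$ is arbitrary again.

\begin{theorem}\label{groups}
Let $q$ be any root of unity, and let $A$ be $\oq(GL_n)$ or $\oq(SL_n)$.
\begin{enumerate}
\item $\HH^1(A)\simeq\Der(Z(A))$.
\item If $\mathrm{char}\,K=0$, then $\HH^i(A)\simeq\X^i(Z(A))\oplus\HH^i(A)_{\rm tors}$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
The properties in Lemma~\ref{basic} and Proposition~\ref{unram} pass to the central localisation $\oq(GL_n)$. By \cite{ls}, $\oq(GL_n)\simeq\oq(SL_n)[t^{\pm1}]$ with $t$ central. Adjoining $t^{\pm1}$ raises the Krull and global dimensions by one. It does not affect the PI degree, the Cohen--Macaulay property or the absence of ramification. Stable freeness descends by setting $t=1$. So Theorems~\ref{lift} and~\ref{higher} apply to both algebras.
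\end{proof}

These algebras have twisted Poincar\'e duality $\HH_{d-i}(A,A_\sigma)\simeq\HH^i(A)$, where $d=\mathrm{gldim}\,A$ and $\sigma$ is the Nakayama automorphism, \cite{bz,vdb}. For $\oq(SL_n)$ and $i=1$, the group has dimension $2n-2$ in the generic case, \cite{ll}. At a root of unity we obtain the following instead.

\begin{corollary}
$\HH_{n^2-2}(\oq(SL_n),\oq(SL_n)_\sigma)\simeq\Der(Z(\oq(SL_n)))$, a module of rank $n^2-1$ over the centre.
\end{corollary}

Finally, let $\mathbf G$ be a simply connected complex semisimple group with Lie algebra $\mathfrak g$. Let $\ell>1$ be odd, and prime to $3$ if $\mathfrak g$ has a factor of type $G_2$. Brown and Goodearl, \cite{bg}, showed that $\oq(\mathbf G)$ and the simply connected De Concini--Kac algebra $U_q(\mathfrak g)$ are Auslander-regular and Macaulay, and that their Azumaya loci are the smooth loci of their centres. They are therefore homologically homogeneous and unramified, and both conclusions of Theorem~\ref{groups} hold for them as well.

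\begin{thebibliography}{99}

\bibitem{ac} J Alev and M Chamarie, {\em D\'erivations et automorphismes de quelques alg\`ebres quantiques}, Comm Algebra 20 (1992), 1787--1802

\bibitem{bc} D J Benson and J F Carlson, {\em Nilpotent elements in the Green ring}, J Algebra 104 (1986), 329--350

\bibitem{bg} K A Brown and K R Goodearl, {\em Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension}, J Algebra 198 (1997), 240--265

\bibitem{bgo} K A Brown and I Gordon, {\em Poisson orders, symplectic reflection algebras and representation theory}, J Reine Angew Math 559 (2003), 193--216

\bibitem{bh} K A Brown and C R Hajarnavis, {\em Homologically homogeneous rings}, Trans Amer Math Soc 281 (1984), 197--208

\bibitem{bz} K A Brown and J J Zhang, {\em Dualising complexes and twisted Hochschild (co)homology for noetherian Hopf algebras}, J Algebra 320 (2008), 1814--1850

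\bibitem{c} G Cauchon, {\em Spectre premier de $\oq(M_n(k))$: image canonique et s\'eparation normale}, J Algebra 260 (2003), 519--569

\bibitem{cw} G Corti\~nas and C Weibel, {\em Homology of Azumaya algebras}, Proc Amer Math Soc 121 (1994), 53--55

\bibitem{dp} C De Concini and C Procesi, {\em Quantum groups}, in Lecture Notes in Math 1565, Springer, 1993, 31--140

\bibitem{eg} E Eriksen and T S Gustavsen, {\em Connections on modules over singularities of finite CM representation type}, arXiv:math/0606638

\bibitem{eno} P Etingof, D Nikshych and V Ostrik, {\em On fusion categories}, Ann of Math 162 (2005), 581--642

\bibitem{ha} H Haynal, {\em PI degree parity in $q$-skew polynomial rings}, J Algebra 319 (2008), 4199--4221

\bibitem{jz} H P Jakobsen and H Zhang, {\em The center of the quantized matrix algebra}, J Algebra 196 (1997), 458--474

\bibitem{ks} S Kebekus and C Schnell, {\em Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J Amer Math Soc 34 (2021), 315--368

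\bibitem{ke} B Keller, {\em On the cyclic homology of ringed spaces and schemes}, Doc Math 3 (1998), 231--259

\bibitem{ll} S Launois and T H Lenagan, {\em The first Hochschild cohomology group of quantum matrices and the quantum special linear group}, arXiv:math/0608679

\bibitem{ll2} S Launois and T H Lenagan, {\em Derivations and the first Hochschild cohomology group of the quantum grassmannian}, arXiv:2401.10159

\bibitem{llo} S Launois, S A Lopes and I Oppong, {\em Derivations and Hochschild cohomology of quantum nilpotent algebras}, arXiv:2505.06205

\bibitem{ls} T Levasseur and J T Stafford, {\em The quantum coordinate ring of the special linear group}, J Pure Appl Algebra 86 (1993), 181--186

\bibitem{lo} M Lorenz, {\em On the homology of graded algebras}, Comm Algebra 20 (1992), 489--507

\bibitem{mr} J C McConnell and J C Robson, {\em Noncommutative Noetherian rings}, Wiley, 1987

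\bibitem{re} I Reiner, {\em Maximal orders}, Academic Press, 1975

\bibitem{rv} I Reiten and M Van den Bergh, {\em Two-dimensional tame and maximal orders of finite representation type}, Mem Amer Math Soc 80 (1989), no 408

\bibitem{sv} J T Stafford and M Van den Bergh, {\em Noncommutative resolutions and rational singularities}, Michigan Math J 57 (2008), 659--674

\bibitem{to} M Towers, {\em Poisson and Hochschild cohomology and the semiclassical limit}, arXiv:1304.6003

\bibitem{vdb} M Van den Bergh, {\em A relation between Hochschild homology and cohomology for Gorenstein rings}, Proc Amer Math Soc 126 (1998), 1345--1348; {\em Erratum}, 130 (2002), 2809--2810

\bibitem{wo} M Wong, {\em Dimer models and Hochschild cohomology}, arXiv:1908.03005

\end{thebibliography}
\end{document}
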